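\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\mc}{\mathsf c}
\newcommand{\mb}{\mathsf b}
\newcommand{\mk}{\mathsf k}
\newcommand{\mm}{\mathsf m}
\newcommand{\jx}{\langle x\rangle}

\title{Optimal growth of solutions to NLS on rational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the defocusing Schr\"odinger equation with power $3<p<5$ on a rectangular three-dimensional torus, Deng and Germain bounded the growth of the $H^2$ norm by $t^{2/(5-p)+}$, and lowered this exponent for almost every torus. We prove that the exponent $2/(5-p)$ in their estimate is optimal on every rational torus, and on a residual set of tori. The optimal exponent therefore depends on the arithmetic of the torus. For the energy critical power $p=5$, we show that Deng's polynomial bound for generic tori is false on every rational torus.
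\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth of Sobolev norms and the shape of the torus}
A solution of the defocusing nonlinear Schr\"odinger equation on a torus stays bounded in $H^1$, but its higher norms increase if energy moves to high frequencies. Polynomial bounds on this increase go back to Bourgain \cite{B2}. Using the long-time Strichartz estimates of \cite{DGG}, Deng and Germain \cite{DG} obtained, in dimension three and for $3<p<5$, a better exponent for almost every torus than for an arbitrary one. Deng \cite{D} then proved a polynomial bound for $p=5$, small energy and almost every torus; see \cite{Z} for dimension four. He left open whether his theorem holds on rational tori \cite[Remark 1.3]{D}.

These results are upper bounds, so they do not show that rational tori really are worse. Solutions with large growth were constructed in \cite{CKSTT,GK,GHP} on the square two-torus and in \cite{GG} on irrational two-tori, where the exact resonances are much more restricted \cite{SW}. Chen \cite{C} recently obtained unbounded orbits for the cubic equation on the square two-torus. Those constructions are built from plane waves, whose interactions are far slower than what the estimates of \cite{DG} allow.

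In this paper we construct solutions on rational tori that grow as fast as those estimates allow. To our knowledge, this is the first proof that the optimal growth exponent of a nonlinear Schr\"odinger equation differs between rational and generic tori.

\subsection{Main results}
We study
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=|u|^{p-1}u,\qquad 3<p\le 5,
\end{equation}
on $\T^3_\ell=\prod_{i=1}^3\R/\ell_i\Z$, with energy $\int\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}$. Data in $H^2$ give global solutions in $C(\R;H^2)$; see \cite{DG} for $p<5$ and \cite{HTT,IP,KV} for $p=5$. The torus is \emph{rational} if all the ratios $\ell_i^2/\ell_j^2$ are rational.

\begin{thm}\label{main}
Let $\T^3_\ell$ be rational, and let $3<p\le5$, $s>3/2$, $E>0$ and $K>1$. There are a constant $C$, solutions $u_n$ of \eqref{nls} with smooth data, and times $t_n>0$, such that $A_n:=\|u_n(0)\|_{H^s}\to\infty$ and
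\begin{equation}\label{growth}
\|u_n(t_n)\|_{H^s}\ge KA_n,\qquad t_n\le C A_n^{\frac{5-p}{2(s-1)}}.
\end{equation}
The energy of $u_n$ equals $E$ if $p<5$, and is at most $E$ if $p=5$.
\end{thm}

For $p<5$ and fixed $E>0$, let $\gamma(\ell)$ be the infimum of the $\gamma\geq0$ for which there is a constant $C$ such that all $H^2$ solutions of energy $E$ satisfy
\begin{equation}\label{bound}
\|u(t)\|_{H^2}\le C\big(\|u(0)\|_{H^2}+(1+|t|)^\gamma\big).
\end{equation}
The main theorem of \cite{DG} says that $\gamma(\ell)\le 2/(5-p)$ for every $\ell$, and that
\begin{equation}\label{generic}
\gamma(\ell)\le\frac2{5-p+\theta(p)}\quad\text{for almost every }\ell,\qquad \theta(p)=\frac{\min(p-3,5-p)}{182}.
\end{equation}
For $p=5$ and almost every $\ell$, the main theorem of \cite{D} gives $\|u(t)\|_{H^s}\lesssim\|u(0)\|_{H^s}+|t|^{300(s-1)}$, uniformly over solutions of small energy.

\begin{thm}\label{main2}
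(1) Let $3<p<5$. Then
\[\gamma(\ell)=\frac2{5-p}\]
for every rational torus, and for all $\ell$ in a dense $G_\delta$ subset of $(\R^+)^3$.

(2) Let $p=5$, $s>3/2$, $E>0$, and let the torus be rational. There are no constant $C$ and locally bounded function $\Psi$ such that $\|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}+\Psi(t)$ for all smooth solutions of energy at most $E$.
\end{thm}

\begin{rem}
By \eqref{generic}, the optimal exponent of a rational torus is strictly larger than that of almost every torus. The set of tori on which the exponent can be improved has full measure, but it is meagre.
\end{rem}

\begin{rem}
Because of the constant in \eqref{bound}, it is essential that $K$ in Theorem \ref{main} be arbitrary. Growth by a factor close to $1$, such as a first order expansion might give, would not imply Theorem \ref{main2}.
\end{rem}

\begin{rem}
Like the estimates of \cite{DG,D}, our results concern bounds that are uniform in the data. We do not construct a single solution growing like $t^{2/(5-p)}$, and we do not treat $1<s\le3/2$.
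\end{rem}

\subsection{Idea of the proof}
Take a bubble of bounded energy and frequency $N$, concentrated at scale $1/N$. On a rational torus the linear flow refocuses it periodically, and each time the nonlinearity changes it by a relative amount $\mu\sim N^{(p-5)/2}$. The time $1/\mu$ is the one in \eqref{growth}. On this time scale the solution follows a limit equation (Section \ref{seclim}). It is a version of the continuous resonant equation of \cite{FGH,BGHS}, in which we keep one Euclidean profile at every rational point of the torus.

We must then produce arbitrarily large growth in the limit equation. This equation is infinite dimensional, has no small parameter, and its nonlinearity is not a polynomial. We reduce it to an ordinary differential equation by two devices.

The first is to use profiles whose frequencies lie near spheres. These evolve like $Z(t/D)e^{-i\omega t}\sin(\sqrt\omega|x|)/|x|$ with $D$ large. Waves with different $\omega$ occupy the same region for the same length of time, so that the equation becomes pointwise in the envelope $Z$.

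The second is to put each wave in its own residue class of frequencies. Summing over the rational times of refocusing then removes every product of waves whose residues violate a quadratic relation. We choose the residues so that only a prescribed finite list of waves survives (Section \ref{secemb}). The real frequencies $\omega$ remain free, and we use them to cancel the nonlinear frequency shifts.

The resulting finite system contains a ladder of three-wave interactions, along which mass climbs by a convexity argument (Section \ref{secode}). Driving three-wave interactions by a tuned harmonic of a low frequency solution is also the mechanism of \cite{C}, and the generic placement of a resonant set in the integers follows \cite{CKSTT}. The approximation is justified by a relative energy estimate, in the spirit of \cite{Da,St}, whose constants do not depend on $D$ or on the residues.

\subsection{Notations}
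We write $F(z)=|z|^{p-1}z$, $e(t)=e^{2\pi it}$, $\jx=(1+|x|^2)^{1/2}$ and
\[\nu=\tfrac32(p-1)-2=\tfrac32(p+1)-5.\]
Complex inner products $\langle\cdot,\cdot\rangle$ are linear in the first variable, and $(\cdot,\cdot)=\Re\langle\cdot,\cdot\rangle$. Since $p>3$, the function $F$ is $C^3$. Its real differential $F'(z)$ is symmetric for $(z,z')=\Re(z\overline{z'})$. We set $\G=\mathbb Q/\Z$, and $d(r)$ is the denominator of $r\in\G$. The projections onto a dyadic frequency range and onto a cube of frequencies are $P_M$ and $P_B$. Implicit constants may depend on $p$, $s$ and the torus.

\section{Preparations}

\subsection{Change of variables}
After a dilation, a rational torus becomes
\[\T=\prod_{i=1}^3\R/(2\pi\beta_i^{-1/2})\Z,\qquad\beta_i\in\mathbb N.\]
This changes times, energies and norms only up to fixed factors. The eigenvalues of $-\Delta$ are now $Q(k)=\sum\beta_ik_i^2$, $k\in\Z^3$, so $e^{it\Delta}$ has period $2\pi$.

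\subsection{Linear estimates}
Let $X^\sigma,Y^\sigma$ be the spaces of \cite{HTT} on an interval $[0,t_0]$ with $t_0\le2\pi$. Let $\mathcal IG=\int_0^te^{i(t-t')\Delta}G(t')\,dt'$.

\begin{prop}\label{linear}
(1) $\|u\|_{L^\infty H^\sigma}\lesssim\|u\|_{Y^\sigma}\lesssim\|u\|_{X^\sigma}$ and $\|e^{it\Delta}f\|_{X^\sigma}\lesssim\|f\|_{H^\sigma}$. For $G\in L^1L^2$,
\[\|\mathcal IG\|_{X^0}\lesssim\sup_{\|v\|_{Y^0}\le1}\Big|\iint G\overline v\Big|.\]

(2) If $q>10/3$ and $B$ runs over a partition into cubes of size $M\geq1$, then
\[\Big(\sum_B\|P_Bu\|_{L^q_{t,x}}^2\Big)^{1/2}\lesssim M^{\frac32-\frac5q}\|u\|_{Y^0}.\]

(3) $\|\mathcal I(|u|^4u)\|_{X^1}\lesssim\|u\|_{X^1}^5$.

(4) Let $\chi$ be a smooth cutoff. If $a,q$ are coprime, $1\le q\le N$ and $|t-a/q|\le1/(qN)$, then
\[\sup_\xi\Big|\sum_{n\in\Z}\chi(n/N)e(n\xi-n^2t)\Big|\lesssim\frac N{\sqrt q\,(1+N|t-a/q|^{1/2})}.\]

(5) On $\R\times\R^3$, $\iint\jx^{-2}|e^{it\Delta}f|^2\,dx\,dt\lesssim\|f\|_{L^2}^2$.
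\end{prop}

\begin{proof}
For (1) see \cite{HTT}. Parts (2) and (3) are in \cite{KV}, which builds on \cite{BD,HTT}. Part (4) is \cite[Lemma 3.18]{B1}, and (5) is in \cite{KY}.
\end{proof}

Define
\[\|f\|_{H_N}=\|f\|_{L^2}+N^{-1}\|\nabla f\|_{L^2},\qquad\|w\|_{X_N}=\|w\|_{X^0}+N^{-1}\|\nabla w\|_{X^0}.\]
Summing (2) over dyadic frequencies gives
\begin{equation}\label{str}
\|w\|_{L^q_{t,x}}\lesssim N^{\frac32-\frac5q}\|w\|_{X_N},\qquad 10/3<q<10.
\end{equation}

\subsection{Local theory}

\begin{prop}\label{nonlin}
We have $\|\mathcal IF(w)\|_{X_N}\lesssim N^\nu\|w\|_{X_N}^p$.
\end{prop}

\begin{proof}
Assume $\|w\|_{X_N}=1$. If $p=5$, Proposition \ref{linear}(3) bounds the gradient, hence also the frequencies above $N$. The frequencies below $N$ are bounded by duality and \eqref{str} with $q=6$.

For $p<5$ we decompose into cubes as in \cite{DG}. Take $q>10/3$, and set $1/r=1-2/q$, $\rho=r(p-1)$ and $\delta=5/\rho-1/2$. If $q$ is close to $10/3$, then $10/3<\rho<10$ and $5/r-2<\delta<1$. By Proposition \ref{linear}(2), spatial differences satisfy
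\[\|w(\cdot+h)-w\|_{L^\rho}\lesssim N^{\frac32-\frac5\rho}(N|h|)^\delta.\]
Let $V$ be $\partial_zF(w)$, $\partial_{\bar z}F(w)$ or $|w|^{p-1}$. H\"older's inequality, applied to $V$ and to its differences, gives
\[\|P_MV\|_{L^r}\lesssim N^{\frac32(p-1)-\frac5r}(N/M)^\delta,\qquad M\ge N,\]
where $P_N$ stands for $P_{\le N}$. Decomposing $v_1,v_2$ into cubes of size $M$, we get
\[\Big|\iint Vv_1\overline{v_2}\Big|\lesssim\sum_{M\ge N}M^{\frac5r-2}\|P_MV\|_{L^r}\|v_1\|_{Y^0}\|v_2\|_{Y^0}\lesssim N^\nu\|v_1\|_{Y^0}\|v_2\|_{Y^0},\]
and the same with $\overline{v_1}$ in place of $v_1$. It remains to take $v_1=w$ and $v_1=\nabla w$.
\end{proof}

The effect of one period is described by
\[\mathcal F_N(f,f')=N^{-\nu}\int_0^{2\pi}\!\!\int_\T F(e^{it\Delta}f)\,\overline{e^{it\Delta}f'}\,dx\,dt.\]
By \eqref{str}, this is $O(\|f\|_{H_N}^p\|f'\|_{H_N})$.

\begin{prop}\label{period}
Let $u=\alpha w$ be an $H^2$ solution of \eqref{nls}, with $\alpha>0$ and $\sup_t\|w(t)\|_{H_N}\lesssim1$. Set $\mu=\alpha^{p-1}N^\nu$ and $w_n=w(2\pi n)$. If $\mu$ is small enough, then
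\begin{align}
\langle w_{n+1}-w_n,f\rangle&=-i\mu\mathcal F_N(w_n,f)+O(\mu^2\|f\|_{H_N}),\label{step1}\\
\mathcal F_N(w_{n+1},w_{n+1})&=\mathcal F_N(w_n,w_n)+O(\mu^2).\label{step2}
\end{align}
\end{prop}

\begin{proof}
Proposition \ref{nonlin} and a continuity argument give $\|w(2\pi n+t)-e^{it\Delta}w_n\|_{X_N}\lesssim\mu$ on $[0,2\pi]$. Duhamel's formula and \eqref{str} with $q=p+1$ give \eqref{step1}.

Now take $f=w_{n+1}-w_n$, so that $\|f\|_{H_N}\lesssim\mu$. The imaginary part of \eqref{step1} gives $\Re\mathcal F_N(w_n,f)=O(\mu^2)$. By Taylor's formula and \eqref{str}, the increment in \eqref{step2} is $(p+1)\Re\mathcal F_N(w_n,f)+O(\mu^2)$.
\end{proof}

\section{The high frequency limit}\label{seclim}

\subsection{Profiles at the rational points}
Let $\mathfrak H=\ell^2(\G^3;L^2(\R^3))$, with norm $\|\cdot\|$. Let $\mathfrak D$ be the dense subspace of functions $\varphi(y,x)$ that are finitely supported in $y$ and have Fourier transform in $C_c^\infty(\R^3)$. For $y\in\mathbb Q^3$ let $x_y=(2\pi\beta_i^{-1/2}y_i)_i$. We transplant $\varphi\in\mathfrak D$ to $\T$ by
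\[J_N\varphi(x)=N^{3/2}\sum_{y\in\mathbb Q^3}\varphi\big(y\bmod\Z^3,\,N(x-x_y)\big).\]
Then $\langle J_N\varphi,J_N\varphi'\rangle\to\langle\varphi,\varphi'\rangle$ as $N\to\infty$. If the Fourier support of $\varphi$ avoids the origin, then also
\begin{equation}\label{norms}
N^{-\sigma}\|J_N\varphi\|_{H^\sigma}\to\||\nabla|^\sigma\varphi\|,\qquad\sigma\in\R.
\end{equation}

The map $\chi\mapsto\widehat\chi(k)=\sum_y\chi(y)e(-k\cdot y)$ identifies finitely supported functions on $\G^3$ with periodic functions on $\Z^3$, and $\|\chi\|_{\ell^2}^2$ is the mean of $|\widehat\chi|^2$. For $r\in\G$ we can therefore define a unitary operator $U_r$ on $\ell^2(\G^3)$, preserving finite support, by
\[\widehat{U_r\chi}(k)=e(-rQ(k))\widehat\chi(k).\]
Comparing Fourier coefficients gives
\begin{equation}\label{revival}
e^{i(2\pi r+t/N^2)\Delta}J_N\varphi=J_N(U_re^{it\Delta}\varphi).
\end{equation}
On $\mathbb X=\G\times\G^3\times\R\times\R^3$, with counting and Lebesgue measures, define
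\[\E g(r,y,t,x)=(U_re^{it\Delta}g)(y,x),\qquad\mathcal H(g)=\frac1{p+1}\int_{\mathbb X}|\E g|^{p+1}.\]
We say that a sequence $f_N$ \emph{has profile} $g\in\mathfrak H$ if $\|f_N\|_{H_N}$ is bounded and $\langle f_N,J_N\varphi\rangle\to\langle g,\varphi\rangle$ for all $\varphi\in\mathfrak D$. The next proof uses Weyl's inequality in the same way as the extinction lemma of \cite{IP}.

\begin{prop}\label{profile}
If $f_N$ has profile $g$ and $\varphi\in\mathfrak D$, then
\[(p+1)\mathcal H(g)\le\liminf\mathcal F_N(f_N,f_N),\qquad\mathcal F_N(f_N,J_N\varphi)\to\int_{\mathbb X}F(\E g)\overline{\E\varphi}.\]
\end{prop}

\begin{proof}
Fix $(r,y)$ and consider
\[(t,x)\mapsto N^{-3/2}\big(e^{i(2\pi r+t/N^2)\Delta}f_N\big)(x_y+x/N).\]
These functions are bounded in $H^1$ of unit balls, uniformly in $t$ and in the ball. By \eqref{revival} and Rellich's theorem, they converge in $L^2_{\rm loc}(\R\times\R^3)$ to $\E g(r,y,\cdot,\cdot)$. By \eqref{str} they are bounded in $L^8_{\rm loc}$, so they converge in $L^{p+1}_{\rm loc}$. Any finite family of boxes
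\begin{equation}\label{box}
|t-2\pi r|\le R/N^2,\qquad|x-x_y|\le R/N
\end{equation}
in $(\R/2\pi\Z)\times\T$ is disjoint for large $N$. This proves the first claim.

For the second, it is enough to make $N^{-\nu/(p+1)}e^{it\Delta}J_N\varphi$ small in $L^{p+1}$ outside such a family. By \eqref{str} with $q=4$, it is enough that $|e^{it\Delta}J_N\varphi|\le\epsilon N^{3/2}$ there, for a given $\epsilon>0$.

The function $J_N\varphi$ has frequencies $O(N)$ and $L^1$ norm $O(N^{-3/2})$. By Dirichlet's theorem and Proposition \ref{linear}(4), the desired bound can fail only at times $2\pi r+t'/N^2$ with $d(r)$ and $|t'|$ bounded independently of $N$. For such $(r,t')$, the functions $U_re^{it'\Delta}\varphi$ have a common finite support in $y$ and decay uniformly in $x$. We conclude by \eqref{revival}.
\end{proof}

In particular $\|\E\varphi\|_{L^{p+1}}\lesssim\|\varphi\|+\|\nabla\varphi\|$. We give $\mathfrak D$ the norm on the right.

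\subsection{The limit equation}
A weakly continuous $g:[0,T]\to\mathfrak H$ is an \emph{admissible solution} with datum $g_0\in\mathfrak D$ if $\|g(\tau)\|\le\|g_0\|$ and $\mathcal H(g(\tau))\le\mathcal H(g_0)$ for all $\tau$, and
\begin{equation}\label{limit}
\langle g(\tau),\varphi\rangle=\langle g_0,\varphi\rangle-i\int_0^\tau\!\!\int_{\mathbb X}F(\E g(\tau'))\overline{\E\varphi}\,d\tau',\qquad\varphi\in\mathfrak D.
\end{equation}

\begin{prop}\label{conv}
Let $g_0\in\mathfrak D$ and $T>0$. Consider a sequence of pairs $(N,\alpha)$ with $N\to\infty$ and $\mu=\alpha^{p-1}N^\nu\to0$. Let $\alpha w$ solve \eqref{nls} with $w(0)=J_Ng_0$. There are a subsequence and an admissible solution $g$ with datum $g_0$ such that $w_{\lfloor\tau/\mu\rfloor}$ has profile $g(\tau)$ for every $\tau\in[0,T]$.
\end{prop}

\begin{proof}
We have $\alpha^{p-1}\|J_Ng_0\|_{L^{p+1}}^{p+1}\lesssim\mu N^2$. Conservation of mass and energy thus gives $\|w(t)\|_{H_N}\lesssim1$ and $\|w(t)\|_{L^2}\to\|g_0\|$. By \eqref{step1}, $\langle w_n,J_N\varphi\rangle$ changes by $O_\varphi(\mu)$ at each step. The Arzel\`a--Ascoli theorem and a diagonal argument give weakly continuous profiles $g(\tau)$ with $\|g(\tau)\|\le\|g_0\|$.

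By Proposition \ref{profile}, $\mathcal F_N(w_0,w_0)\to(p+1)\mathcal H(g_0)$. Summing \eqref{step2} over $O(1/\mu)$ steps gives $\mathcal H(g(\tau))\le\mathcal H(g_0)$. Summing \eqref{step1}, and using Proposition \ref{profile} with dominated convergence, gives \eqref{limit}.
\end{proof}

\subsection{Stability}
Suppose that a weight $W>0$ on $\mathbb X$ satisfies
\begin{equation}\label{weight}
\int_{\mathbb X}W^{p-1}|\E f|^2\le B\|f\|^2,\qquad f\in\mathfrak H.
\end{equation}
Then the adjoint $\E^*$ satisfies
\begin{equation}\label{dual}
\|\E^*\Phi\|^2\le B\int_{\mathbb X}W^{1-p}|\Phi|^2.
\end{equation}

\begin{prop}\label{stab}
Assume \eqref{weight}. Let $v\in C^2([0,T];\mathfrak D)$, $V=\E v$ and $M=\|v(0)\|$. Suppose that $|V|+|\dot V|\le W$, and that
\[\mathcal R_0=\E^*F(V)-i\dot v,\qquad\mathcal R_1=\E^*(F'(V)\dot V)-i\ddot v\]
have norms at most $\delta M$, where $\delta\le1$. Then every admissible solution with datum $v(0)$ satisfies
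\[\|g(\tau)-v(\tau)\|^2\le C(p,B,T)\,\delta M^2,\qquad 0\le\tau\le T.\]
\end{prop}

\begin{proof}
All constants depend only on $p,B,T$. We have
\[\frac d{d\tau}\|v\|^2=2(i\mathcal R_0,v),\qquad\frac d{d\tau}\mathcal H(v)=\int(F(V),\dot V)=(\mathcal R_0,\dot v),\]
and $\|\dot v\|\le B\|v\|+\delta M$. So $\|v\|+\|\dot v\|\lesssim M$, and both derivatives are $O(\delta M^2)$.

Put $f=g-v$, $G=\E g$, $\mathsf e=G-V$ and
\[\mathcal D=\|f\|^2+\int|\mathsf e|^{p+1}.\]
This is a bounded function of $\tau$. By \eqref{weight},
\begin{equation}\label{absorb}
\int W(W+|\mathsf e|)^{p-2}|\mathsf e|^2\lesssim\int\big(W^{p-1}|\mathsf e|^2+|\mathsf e|^{p+1}\big)\lesssim\mathcal D.
\end{equation}

The mass inequality gives $\|f\|^2\le2(M^2-(g,v))+O(\delta M^2)$. By \eqref{limit},
\[\frac d{d\tau}(g,v)=\int(|G|^{p-1}-|V|^{p-1})\Im(\mathsf e\overline V)+O(\delta M^2)=O(\mathcal D+\delta M^2).\]

Next, uniform convexity of $|z|^{p+1}$ and the inequality for $\mathcal H$ give
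\[c\int|\mathsf e|^{p+1}\le\mathcal H(g)-\mathcal H(v)-\int(F(V),\mathsf e)\le-(i\dot v,f)+O(\delta M^2).\]
We differentiate the right side using \eqref{limit}, the bound on $\mathcal R_1$, the symmetry of $F'(V)$, and $\int(F(V),\dot V)=O(\delta M^2)$:
\begin{align*}
-\frac d{d\tau}(i\dot v,f)&=-(i\ddot v,f)+\int(\dot V,F(G))\\
&=\int\big(\dot V,\,F(G)-F(V)-F'(V)\mathsf e\big)+O(\delta M^2).
\end{align*}
By \eqref{absorb} this is $O(\mathcal D+\delta M^2)$. Hence $\mathcal D(\tau)\lesssim\delta M^2+\int_0^\tau\mathcal D$, and Gronwall's lemma applies.
\end{proof}

\section{A finite dimensional model}\label{secode}

\subsection{The model}
For $\omega>0$ define the spherical wave
\[\psi_\omega(x)=(2\pi)^{-1/2}\omega^{-1/4}\,\frac{\sin(\sqrt\omega|x|)}{|x|},\qquad-\Delta\psi_\omega=\omega\psi_\omega.\]
Fix an integer $L$. The model has two \emph{low} modes $\mc,\mb$, and \emph{high} modes $\mm_1,\dots,\mm_L$ and $\mk_0,\dots,\mk_L$. Let $\mathcal B=\{\mc,\mb,\mk_0,\mm_1,\dots,\mm_L\}$. To each mode $j$ we attach a vector $\bn_j\in\Z^{\mathcal B}$. It is the basis vector if $j\in\mathcal B$, and
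\begin{equation}\label{rel}
\bn_{\mk_i}=\bn_{\mk_{i-1}}+\bn_{\mm_i}+\bn_\mb-2\bn_\mc,\qquad1\le i\le L.
\end{equation}
Each $\bn_j$ lies in the set $\mathcal N$ of vectors whose entries sum to $1$.

Let $\omega\in\R^{\mathcal B}$ be such that every $\omega_j:=\bn_j\cdot\omega$ is positive. For $\theta\in(\R/2\pi\Z)^{\mathcal B}$, with probability measure $d\theta$, set
\[\cU[z](\theta,x)=\sum_jz_je^{i\bn_j\cdot\theta}\psi_{\omega_j}(x),\qquad(\Pi\Phi)_j=\iint\Phi(\theta,x)e^{-i\bn_j\cdot\theta}\psi_{\omega_j}(x)\,d\theta\,dx.\]
The model is
\begin{equation}\label{ode}
i\dot z=\Pi F(\cU[z]).
\end{equation}
The integrals converge because $\jx^{-p-1}$ is integrable. The system is Hamiltonian, and invariance under translations of $\theta$ shows that it conserves the vector $\sum_j|z_j|^2\bn_j$. In particular it conserves $\sum_j|z_j|^2$, and its solutions are global.

\begin{prop}\label{odegrowth}
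For $s>3/2$ and $K>0$ there are $L$, $\omega$, $T>0$ and a nonzero solution of \eqref{ode} such that
\[\sum_j\omega_j^s|z_j(T)|^2\ge K\sum_j\omega_j^s|z_j(0)|^2.\]
\end{prop}

\subsection{A ladder of three-wave interactions}

\begin{prop}\label{ladder}
Let $\frac12\ge c_1\ge\dots\ge c_L>0$. Consider the real system
\[\dot X_i=Y_iX_{i-1}-Y_{i+1}X_{i+1}\quad(0\le i\le L),\qquad\dot Y_i=-c_i^2X_{i-1}X_i\quad(1\le i\le L),\]
where $Y_0=Y_{L+1}=0$. Let $X(0)=(1,0,\dots,0)$ and $Y_1(0)=\dots=Y_L(0)=1$. If $L$ exceeds an absolute constant, then $\sum_iiX_i(L/4)^2\ge L/20$.
\end{prop}

\begin{proof}
The system preserves the relations
\[\sum_iX_i^2=1,\qquad Y_i^2=1-c_i^2\sum_{j\ge i}X_j^2\in[\tfrac34,1]\quad(1\le i\le L).\]
Let $P=\sum iX_i^2$. Then $\dot P=2\sum Y_iX_{i-1}X_i$, and
\[\frac12\ddot P=\sum_{i=0}^L(Y_{i+1}^2-Y_i^2)X_i^2-\sum_{i=1}^Lc_i^2X_{i-1}^2X_i^2.\]
Since $c_i$ is nonincreasing, $Y_{i+1}^2-Y_i^2\ge c_i^2X_i^2$ for $1\le i<L$, and the last sum is at most $\frac18X_0^4+\sum_{i=1}^{L-1}c_i^2X_i^4+\frac18X_L^4$. Therefore
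\[\ddot P\ge X_0^2-4X_L^2.\]
From $|\dot X_0|\le1$ we get $\int_0^1X_0^2\ge1/3$. From $\frac d{dt}\sum_j e^jX_j^2\le3\sum_j e^jX_j^2$ we get $X_L^2\le e^{3t-L}$. Hence $\dot P\ge1/4$ on $[1,L/4]$ when $L$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{odegrowth}}
Fix a large $L$ and a number $\varsigma\in(3/4,s/2)$. The high modes will have $\omega_j\sim\lambda$ and amplitude $\epsilon=\lambda^{-\varsigma}$, with $\lambda\to\infty$. Thus
\begin{equation}\label{window}
\epsilon\lambda^{3/4}\to0,\qquad\epsilon^2\lambda^s\to\infty.
\end{equation}
Put $a=(p+1)/2>2$, so that $F(z)=z^a\bar z^{a-1}$.

\medskip\noindent\underline{Step 1: the low modes.}
Let $\omega_\mc=1$ and $\omega_\mb=\varpi$. When the high modes vanish, \eqref{ode} reads $i\dot z_\mc=\Sigma_\mc z_\mc$ and $i\dot z_\mb=\Sigma_\mb z_\mb$. The factors $\Sigma_\mc,\Sigma_\mb$ are real $C^1$ functions of $|z_\mc|,|z_\mb|>0$. We evaluate them at $|z_\mc|=1$, $|z_\mb|=\eta$. As $\eta\to0$,
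\[\Sigma_\mb-2\Sigma_\mc\to a\int|\psi_1|^{p-1}\psi_\varpi^2-2\int|\psi_1|^{p+1}.\]
The limit is positive at $\varpi=1$, because $a>2$. It is negative at some large $\varpi_*$, because the first integral is $O(\varpi^{-1/2})$.

With $\cU_0=e^{i\theta_\mc}\psi_1+\eta e^{i\theta_\mb}\psi_\varpi$, define the real functions
\[\sigma(\omega')=a\iint|\cU_0|^{p-1}\psi_{\omega'}^2\,d\theta\,dx,\qquad\Gamma(x)=\int\partial_z^2F(\cU_0)e^{-i(\theta_\mb-2\theta_\mc)}\,d\theta.\]
Since $\psi_1(0)>0$, we can expand at $x=0$:
\[\Gamma(0)=a(a-1)(a-2)\psi_1(0)^{p-3}\psi_\varpi(0)\,\eta+O(\eta^2).\]
Fix $\eta>0$ so small that $\Gamma(0)>0$ for all $\varpi\in[1,\varpi_*]$, and that $\Sigma_\mb-2\Sigma_\mc$ has opposite signs at the two endpoints. By the Riemann--Lebesgue lemma,
\begin{equation}\label{shift}
\sigma(\omega')=(\bar\sigma+o(1))\,\omega'^{-1/2}\qquad(\omega'\to\infty)
\end{equation}
uniformly in $\varpi\in[1,\varpi_*]$, where $\bar\sigma$ is a positive continuous function of $\varpi$.

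\medskip\noindent\underline{Step 2: choice of the frequencies.}
For large $\lambda$, choose $\varpi$ so that $\Sigma_\mb-2\Sigma_\mc=-\sigma(\lambda)$. Set $\omega_{\mk_0}=\sqrt L\,\lambda$. By \eqref{shift} and the intermediate value theorem, we can choose $\omega_{\mm_1},\dots,\omega_{\mm_L}\in[\lambda/2,2\lambda]$ one after the other so that
\begin{equation}\label{tune}
\sigma(\omega_{\mk_i})=\sigma(\omega_{\mk_{i-1}})+\sigma(\omega_{\mm_i})+\Sigma_\mb-2\Sigma_\mc.
\end{equation}
Here $\omega_{\mk_i}=\omega_{\mk_{i-1}}+\omega_{\mm_i}+\varpi-2$. Along a subsequence, $\omega_{\mk_i}/\lambda\to k_i$ and $\omega_{\mm_i}/\lambda\to m_i$, where
\[k_0=\sqrt L,\qquad k_i=k_{i-1}+m_i,\qquad m_i^{-1/2}=1+k_i^{-1/2}-k_{i-1}^{-1/2}.\]
In particular $m_i=1+O(k_i^{-3/2})$, so $k_{i-1}m_ik_i$ increases with $i$ when $L$ is large.

The coupling constants will be $\Gamma_i=\int\Gamma\,\psi_{\omega_{\mk_{i-1}}}\psi_{\omega_{\mm_i}}\psi_{\omega_{\mk_i}}\,dx$. The function $\Gamma$ is radial, Lipschitz and $O(\jx^{-1})$. We use polar coordinates and
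\begin{multline*}
4\sin A\sin B\sin C=\sin(A+B-C)+\sin(B+C-A)\\+\sin(C+A-B)-\sin(A+B+C).
\end{multline*}
The three wave numbers are asymptotically the sides of a right triangle, so all four frequencies on the right tend to $+\infty$. Each of the four Dirichlet integrals is $\frac\pi2\Gamma(0)+o(1)$. Hence, with an absolute constant $C_1>0$,
\[\Gamma_i=\big(C_1\Gamma(0)+o(1)\big)(k_{i-1}m_ik_i)^{-1/4}\lambda^{-3/4}.\]
The numbers $c_i=\lim\Gamma_i/(2\Gamma_1)$ thus satisfy the hypothesis of Proposition \ref{ladder}.

\medskip\noindent\underline{Step 3: reduction to the ladder.}
Take the data
\[z_\mc=1,\quad z_\mb=\eta,\quad z_{\mk_0}=\epsilon,\qquad z_{\mk_j}=0,\quad z_{\mm_j}=i\epsilon/c_j\quad(1\le j\le L).\]
By the conservation laws, the high modes stay $O(\epsilon)$, and $|z_\mc|,|z_\mb|$ change by $O(\epsilon^2)$, for all time. The high part of $\cU[z]$ is therefore $O(\jx^{-1})$ pointwise, and $O(\epsilon)$ in $L^4_x$, since $\|\psi_{\omega'}\|_{L^4}^4=C\omega'^{-1/2}$.

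We expand $F$ in the high part. In the low equations the linear term has zero mean in $\theta$, so these equations are perturbed by $O(\epsilon^2)$. The angle $\vartheta=\arg(z_\mb\bar z_\mc^2)$ thus satisfies
\begin{equation}\label{angle}
\dot\vartheta=-(\Sigma_\mb-2\Sigma_\mc)+O(\epsilon^2).
\end{equation}
In the high equations we expand to second order. Modulo $\bn_\mb$ and $\bn_\mc$, the high vectors $\bn_j$ are distinct, nonzero and have nonnegative entries. The only relations of the form $\bn_j\equiv\bn_{j'}+\bn_{j''}$ among them are \eqref{rel}. Averaging in $\theta$ gives
\begin{align*}
i\dot z_{\mk_j}&=\sigma(\omega_{\mk_j})z_{\mk_j}+\Gamma_je^{i\vartheta}z_{\mm_j}z_{\mk_{j-1}}+\Gamma_{j+1}e^{-i\vartheta}\bar z_{\mm_{j+1}}z_{\mk_{j+1}}+O(\epsilon^3),\\
i\dot z_{\mm_j}&=\sigma(\omega_{\mm_j})z_{\mm_j}+\Gamma_je^{-i\vartheta}\bar z_{\mk_{j-1}}z_{\mk_j}+O(\epsilon^3),
\end{align*}
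with $\Gamma_0=\Gamma_{L+1}=0$. Write
\[z_{\mk_j}=\epsilon e^{-i\sigma(\omega_{\mk_j})\tau}X_j(\tau'),\qquad z_{\mm_j}=\frac{i\epsilon}{c_j}e^{-i\sigma(\omega_{\mm_j})\tau}Y_j(\tau'),\qquad\tau'=2\Gamma_1\epsilon\tau.\]
By \eqref{tune} and \eqref{angle}, the phases cancel up to $O(\epsilon\lambda^{3/4})$ for bounded $\tau'$. The remainders become $O(\epsilon\lambda^{3/4})$ as well. By \eqref{window}, $(X,Y)$ converges on $[0,L/4]$ to the solution in Proposition \ref{ladder}.

\medskip\noindent\underline{Step 4: conclusion.}
Divide $\sum\omega_j^s|z_j|^2$ by $\epsilon^2\lambda^s$ and let $\lambda\to\infty$. The low modes disappear by \eqref{window}. We have $c_i^{-2}\lesssim\sqrt L$, so at time $0$ the limit is
\[k_0^s+\sum_im_i^sc_i^{-2}\lesssim L^{s/2}+L^{3/2}.\]
At $\tau'=L/4$ the limit is at least $\sum_i(i/2)^sX_i^2\ge(L/40)^s$, by Jensen's inequality. Since $s>3/2$, the ratio exceeds $K$ when $L$ is large.\qed

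\section{Embedding the model in the limit equation}\label{secemb}

\subsection{Choice of the residues}
Given numbers $\kappa_j$, $j\in\mathcal B$, and $\bn=(n_j)\in\Z^{\mathcal B}$, write
\[\kappa(\bn)=\sum_{j\in\mathcal B}n_j\kappa_j,\qquad\Omega(\bn)=\sum_{j\in\mathcal B}n_j\kappa_j^2.\]

\begin{prop}\label{labels}
Let $\mathcal N'\subset\mathcal N$ be finite and contain all the $\bn_j$. There are integers $\kappa_j$, $j\in\mathcal B$, such that the numbers $\kappa(\bn_j)$ are distinct, and such that $\bn\in\mathcal N'$ satisfies $\kappa(\bn)^2=\Omega(\bn)$ if and only if it is one of the $\bn_j$.
\end{prop}

\begin{proof}
We first work with rational functions of a variable $X$. Set $\kappa_\mc=0$, $\kappa_\mb=1$, $\kappa_{\mk_0}=f_0=X$, and
\[\kappa_{\mm_i}=-\frac{f_{i-1}}{f_{i-1}+1},\qquad f_i=f_{i-1}+\kappa_{\mm_i}+1=f_{i-1}+\frac1{f_{i-1}+1}.\]
Then $f_i=\kappa(\bn_{\mk_i})$ and $f_i^2=f_{i-1}^2+\kappa_{\mm_i}^2+1$. So $\kappa(\bn_j)^2=\Omega(\bn_j)$ for every mode $j$.

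At infinity $f_i\sim X$ and $\kappa_{\mm_i}\to-1$. The complex poles of $\kappa_{\mm_i}$ are the zeros of $f_{i-1}+1$, with the same orders, and there is at least one. They are poles of the same order of every $f_j$ with $j\ge i$. Hence different $\kappa_{\mm_i}$ have disjoint sets of poles. It follows that $1,X,\kappa_{\mm_1},\dots,\kappa_{\mm_L}$ are linearly independent, and that $\kappa$ is injective on $\mathcal N$.

Suppose that $\bn\in\mathcal N$ satisfies $\kappa(\bn)^2=\Omega(\bn)$ identically. Letting $X\to\infty$ gives $n_{\mk_0}\in\{0,1\}$. If all the $n_{\mm_i}$ vanish, then $(n_\mb+n_{\mk_0}X)^2=n_\mb+n_{\mk_0}X^2$, so $\bn$ is $\bn_\mc$, $\bn_\mb$ or $\bn_{\mk_0}$.

Otherwise let $i$ be the largest index with $n:=n_{\mm_i}\ne0$, and write $\kappa(\bn)=n\kappa_{\mm_i}+\varrho$. At each zero of $f_{i-1}+1$, the functions $\varrho$ and $(n^2-n)\kappa_{\mm_i}^2+2n\varrho\kappa_{\mm_i}$ are regular. So $n=1$, and $\varrho/(f_{i-1}+1)$ is regular at these zeros. This quotient is also regular at the poles of $\varrho$, and it tends to $n_{\mk_0}$ at infinity. It is therefore the constant $0$ or $1$, which means that $\bn=\bn_{\mm_i}$ or $\bn=\bn_{\mk_i}$.

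It remains to take for $X$ a rational number outside a finite set, and to clear denominators.
\end{proof}

From now on $\kappa_j=\kappa(\bn_j)$ for every mode $j$.

\subsection{Gauss sums}
Let $h,R$ be large integers, and $\Lambda=h^2R!\,\Z\times h\Z\times h\Z$. For $\kappa\in\Z$, let $\chi_\kappa(y)$ be the mean of $e(k\cdot y)$ over $k\in(\kappa,0,0)+\Lambda$. These functions on $\G^3$ are finitely supported and have the same norm. They are orthogonal for distinct $\kappa$ modulo $h^2R!$. Moreover $U_r\chi_\kappa(y)$ is the mean of $e(k\cdot y-rQ(k))$ over the same coset.

For rational $\xi,\rho$, the squared modulus of the mean of $e(n\xi-n^2\rho)$ over $n\in\Z$ equals the mean of $e(n\xi-n^2\rho)\mathbf 1_{2n\rho\in\Z}$. On $d(2\rho)\Z$ this exponential is a character, so the result is $0$ or $1/d(2\rho)$. Consequently $|U_r\chi_\kappa(y)|\in\{0,\mathfrak g(r)\}$, where
\[\mathfrak g(r)=\big[d(2\beta_1h^4R!^2r)\,d(2\beta_2h^2r)\,d(2\beta_3h^2r)\big]^{-1/2}\lesssim d(h^2r)^{-1}.\]

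Call $r$ \emph{good} if $h^2R!\,r=0$ in $\G$, and \emph{bad} otherwise. For good $r$, expanding $Q$ gives
\begin{equation}\label{good}
U_r\chi_\kappa(y)=e(\kappa y_1-\beta_1\kappa^2r)\,U_r\chi_0(y).
\end{equation}
At most $h^2n$ elements $r$ have $d(h^2r)=n$. Those with $n=1$ have $\mathfrak g(r)=1$, and the bad ones have $n>R$. Since $p>3$,
\begin{equation}\label{bad}
h^2\le\mathfrak S:=\sum_{r\in\G}\mathfrak g(r)^{p-1}<\infty,\qquad\sum_{r\text{ bad}}\mathfrak g(r)^{p-1}\lesssim R^{3-p}\,\mathfrak S.
\end{equation}
Finally, $\mathfrak g$ and the set of good $r$ are invariant under $r\mapsto r+h^{-2}$. This gives the selection rule
\begin{equation}\label{select}
\sum_{r\text{ good}}\mathfrak g(r)^{p-1}e(nr)=0\qquad\text{if }n\in\Z\setminus h^2\Z.
\end{equation}

\subsection{Spherical shells}
Let $Y(\zeta)=\int\widehat Y(\xi)e^{-i\xi\zeta}\,d\xi$, with $\widehat Y\in L^2(\R)$ compactly supported. For $\omega'>0$ and large $D$, set
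\[S_{\omega'}Y=\int\widehat Y(\xi)\,\psi_{\omega'+\xi/D}\,d\xi.\]
The sine transform gives $f=\frac1{2\pi}\int_0^\infty\langle f,\psi_{\omega'}\rangle\psi_{\omega'}\,d\omega'$ for radial $f$, and
\[\|S_{\omega'}Y\|_{L^2(\R^3)}^2=D\|Y\|_{L^2(\R)}^2.\]
As $D\to\infty$, for radial $f\in C_c^\infty(\R^3)$ and $\widehat Y\in C_c^\infty(\R)$, we have
\begin{gather}
|e^{it\Delta}S_{\omega'}Y(x)|\lesssim_{\omega'}\|\widehat Y\|_{L^1}\jx^{-1},\label{sh1}\\
\iint\jx^{1-p}\big|e^{it\Delta}S_{\omega'}Y-Y(t/D)e^{-i\omega't}\psi_{\omega'}\big|^2\,dx\,dt=o(D),\label{sh2}\\
\Big\|\int Y(t/D)e^{-i\omega't}e^{-it\Delta}f\,dt-\langle f,\psi_{\omega'}\rangle S_{\omega'}Y\Big\|_{L^2}^2=o(D).\label{sh3}
\end{gather}
The first bound is immediate. The second follows from Plancherel's theorem in $t$ and dominated convergence. In the third, the time integral equals $\int\widehat Y(\xi)\langle f,\psi_{\omega'+\xi/D}\rangle\psi_{\omega'+\xi/D}\,d\xi$.

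\subsection{The approximate solution}
Fix a nonzero solution $z$ of \eqref{ode} on $[0,T]$. Fix a smooth $\phi$ with $\mathbf 1_{[-1,1]}\le\phi\le\mathbf 1_{[-2,2]}$. By homogeneity,
\[Z(\tau,\zeta)=\phi(\zeta)\,z\big(\phi(\zeta)^{p-1}\tau\big)\]
solves \eqref{ode} for every $\zeta\in\R$.

\begin{prop}\label{embed}
There are a constant $B$ and a compact annulus in $\R^3\setminus\{0\}$ with the following property. For every $\delta\in(0,1)$ there are $v$ and $W$ satisfying the hypotheses of Proposition \ref{stab}, such that $v$ has Fourier support in the annulus and, for some $M_0>0$,
\begin{equation}\label{size}
\Big|M_0^{-2}\||\nabla|^{s'}v(\tau)\|^2-\int\sum_j\omega_j^{s'}|Z_j(\tau,\zeta)|^2\,d\zeta\Big|\le\delta
\end{equation}
for $s'\in\{0,s\}$ and $0\le\tau\le T$.
\end{prop}

\begin{proof}
\underline{Step 1: the ansatz.}
Let $P$ be a Fourier multiplier in $\zeta$ whose symbol is in $C_c^\infty$, takes values in $[0,1]$, and equals $1$ on a large interval. The parameters will be chosen in the order $P$, $(\kappa_j)$, $h$, $R$, $D$. Implicit constants may depend on $z$ and on the model, but not on these parameters.

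Put $\mathfrak a=\mathfrak S^{-1/(p-1)}$ and $M_0=\mathfrak a\|\chi_0\|_{\ell^2}\sqrt D$. For a vector $Y=(Y_j)$ of functions in $L^2(\R)$, define
\[\mathcal LY=\mathfrak a\sum_j\chi_{\kappa_j}\otimes S_{\omega_j}PY_j.\]
For large $h$ the terms are orthogonal, and $\|\mathcal LY\|=M_0\|PY\|_{L^2}$. We take
\[v(\tau)=\mathcal LZ(\tau),\qquad W=C_*\,\mathfrak a\,\mathfrak g(r)\jx^{-1}.\]
Then $v\in C^2([0,T];\mathfrak D)$. The support condition and \eqref{size} hold when the interval defining $P$, and then $D$, are large. In particular $\|v(0)\|\sim M_0$.

The functions $Z$ and $\partial_\tau Z$ are bounded in $H^1_\zeta$, so their Fourier transforms are bounded in $L^1$. By \eqref{sh1}, $V=\E v$ satisfies $|V|+|\dot V|\le W$ for a fixed $C_*$. Since $U_r$ is unitary, Proposition \ref{linear}(5) gives, for every subset $\G'\subset\G$,
\begin{equation}\label{kato}
\int_{r\in\G'}W^{p-1}|\E f|^2\lesssim\mathfrak S^{-1}\sum_{r\in\G'}\mathfrak g(r)^{p-1}\,\|f\|^2.
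\end{equation}
So \eqref{weight} holds with $B$ independent of the parameters. It remains to make $\mathcal R_0$ and $\mathcal R_1$ small compared with $M_0$.

\medskip\noindent\underline{Step 2: replacing $V$ by the model field.}
Define $\theta=\theta(r,y,t)$ by
\[\bn\cdot\theta=2\pi\big(\kappa(\bn)y_1-\beta_1\Omega(\bn)r\big)-(\bn\cdot\omega)t.\]
For good $r$ let
\[\widetilde V=\mathfrak a\,U_r\chi_0(y)\;\cU[Z(\tau,t/D)]\big(\theta(r,y,t),x\big),\]
and for bad $r$ let $\widetilde V=0$. Then $|\widetilde V|+|\partial_\tau\widetilde V|\lesssim W$. We use \eqref{good} and \eqref{sh2} for good $r$, and \eqref{bad} and \eqref{kato} for bad $r$. For $n=0,1$ this gives
\[M_0^{-2}\int W^{p-1}|\partial_\tau^n(V-\widetilde V)|^2\lesssim\|(1-P)\partial_\tau^nZ\|_{L^2}^2+R^{3-p}+o(1)\]
as $D\to\infty$, uniformly in $\tau$. We also have
\[|F(V)-F(\widetilde V)|+|\partial_\tau(F(V)-F(\widetilde V))|\lesssim W^{p-1}\big(|V-\widetilde V|+|\partial_\tau(V-\widetilde V)|\big).\]
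By \eqref{dual}, replacing $V$ by $\widetilde V$ changes $\mathcal R_0$ and $\mathcal R_1$ by an arbitrarily small multiple of $M_0$.

\medskip\noindent\underline{Step 3: the selection rule.}
Call $\Phi(\zeta,\theta,x)$ \emph{elementary} if it has the form $Y(\zeta)e^{i\bn\cdot\theta}f(x)$, with $\widehat Y\in C_c^\infty$, $\bn\in\mathcal N$, and $f\in C_c^\infty$ radial. Let $\mathcal Y$ be the completion of the span of these functions for the norm
\[\|\Phi\|_{\mathcal Y}^2=\iint\jx^{p-1}\sup_\theta|\Phi|^2\,dx\,d\zeta.\]
For $\Phi\in\mathcal Y$ define a function on $\mathbb X$ by
\[\Phi^\sharp=\mathbf 1_{r\text{ good}}\;\mathfrak a^pF(U_r\chi_0(y))\,\Phi\big(t/D,\theta(r,y,t),x\big).\]
By \eqref{dual} and the Cauchy--Schwarz inequality,
\begin{equation}\label{unif}
\|\E^*\Phi^\sharp\|+\|\mathcal L\Pi\Phi\|\lesssim M_0\|\Phi\|_{\mathcal Y}.
\end{equation}

Let $\Phi_n(\tau)=\partial_\tau^nF(\cU[Z])$, $n=0,1$. These functions are continuous, radial in $x$, supported in $|\zeta|\le2$ and $O(\jx^{-p})$. By gauge invariance their $\theta$-frequencies lie in $\mathcal N$. As $\tau$ varies they therefore form a compact subset of $\mathcal Y$. Moreover
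\[\partial_\tau^nF(\widetilde V)=\Phi_n^\sharp,\qquad i\partial_\tau^{n+1}v=\mathcal L\Pi\Phi_n.\]
So we must make $\E^*\Phi^\sharp-\mathcal L\Pi\Phi$ small on this compact set. By \eqref{unif}, it is enough to do so for finitely many elementary functions, which we fix before all the parameters. We choose $P$ so that $PY=Y$ for each of them, and we apply Proposition \ref{labels} to a set $\mathcal N'$ containing their frequencies.

Let $\Phi=Ye^{i\bn\cdot\theta}f$ be one of these functions. We have $F(U_r\chi_0)=\mathfrak g(r)^{p-1}U_r\chi_0$. So \eqref{good} gives the exact formula
\[\E^*\Phi^\sharp=\mathfrak a\,\Theta(\bn)\;\chi_{\kappa(\bn)}\otimes\int Y(t/D)e^{-i(\bn\cdot\omega)t}e^{-it\Delta}f\,dt,\]
where
\[\Theta(\bn)=\mathfrak S^{-1}\sum_{r\text{ good}}\mathfrak g(r)^{p-1}\,e\big(\beta_1(\kappa(\bn)^2-\Omega(\bn))r\big).\]
If $\bn$ is not one of the $\bn_j$, then $\Theta(\bn)=0$ for large $h$ by \eqref{select}, and $\Pi\Phi=0$ too. If $\bn=\bn_j$, then $\Theta(\bn)=1+O(R^{3-p})$ by \eqref{bad}, and \eqref{sh3} gives
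\[\|\E^*\Phi^\sharp-\mathcal L\Pi\Phi\|\lesssim_\Phi\big(R^{3-p}+o(1)\big)M_0.\]
Taking $R$ and then $D$ large completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $z$ and $T$ from Proposition \ref{odegrowth}, with $32K^2$ in place of $K$. By the choice of $\phi$,
\[\int\sum_j\omega_j^s|Z_j(T,\zeta)|^2\,d\zeta\ge16K^2\int\sum_j\omega_j^s|Z_j(0,\zeta)|^2\,d\zeta.\]
Take $v$ from Proposition \ref{embed}, and set
\[g_0=v(0),\qquad\varphi=\frac{|\nabla|^{2s}v(T)}{\||\nabla|^sv(T)\|}\in\mathfrak D.\]
Then $\||\nabla|^{-s}\varphi\|=1$, and $\|\varphi\|$ is bounded independently of $\delta$. By Proposition \ref{stab} and \eqref{size}, we can fix $\delta$ so small that every admissible solution with datum $g_0$ satisfies
\begin{equation}\label{final}
|\langle g(T),\varphi\rangle|\ge\||\nabla|^sv(T)\|-C\sqrt\delta\,M_0\ge2K\||\nabla|^sg_0\|.
\end{equation}

Let $u$ solve \eqref{nls} with $u(0)=\alpha J_Ng_0$, and set
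\[\mu=\alpha^{p-1}N^\nu=(\alpha N)^{p-1}N^{\frac{p-5}2},\qquad t_*=2\pi\lfloor T/\mu\rfloor.\]
We claim that there are $N_0$ and $\mu_0>0$ such that
\begin{equation}\label{amp}
\|u(t_*)\|_{H^s}\ge K\|u(0)\|_{H^s}\qquad\text{whenever }N\ge N_0\text{ and }0<\mu\le\mu_0.
\end{equation}
Otherwise the inequality fails along a sequence with $N\to\infty$ and $\mu\to0$. Proposition \ref{conv}, \eqref{norms} and the duality of $H^s$ with $H^{-s}$ then give an admissible solution with $|\langle g(T),\varphi\rangle|\le K\||\nabla|^sg_0\|$. This contradicts \eqref{final}.

The energy of $u$ is $\frac12(\alpha N)^2\big(\|\nabla g_0\|^2+o(1)+O(\mu)\big)$ as $N\to\infty$. If $p<5$, choose $\alpha$ so that it equals $E$. Then $\alpha N\sim1$ and $\mu\to0$. If $p=5$, let $\alpha N$ be a constant so small that $\mu\le\mu_0$ and the energy is at most $E$. In both cases \eqref{amp} applies for large $N$, with
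\[\|u(0)\|_{H^s}\sim N^{s-1},\qquad t_*\lesssim N^{\frac{5-p}2}.\]
This is \eqref{growth}.\qed

\section{Proof of Theorem \ref{main2}}

Let the torus be rational and $p<5$. Suppose that \eqref{bound} holds with an exponent $\gamma$ and a constant $C\ge1$. Theorem \ref{main} with $s=2$ and $K=2C$ gives
\[A_n\le(1+t_n)^\gamma\lesssim A_n^{\gamma(5-p)/2}.\]
Since $A_n\to\infty$, we get $\gamma\ge2/(5-p)$. The opposite inequality for $\gamma(\ell)$ is the theorem of \cite{DG}.

For $n\ge1$, let $\mathcal O_n$ be the set of $\ell$ for which some $H^2$ solution of energy $E$ violates \eqref{bound} at some time, with $C=n$ and $\gamma=\frac2{5-p}-\frac1n$. This set contains all rational tori, so it is dense.

It is also open. Rescale each variable so that the torus is fixed and $\ell$ appears in the coefficients of the Laplacian. When $\ell$ varies, multiply the datum by a constant close to $1$ to keep its energy equal to $E$. The linear group on $H^2$ is strongly continuous in $\ell$, and $F$ is Lipschitz on bounded subsets of $H^2$. By Duhamel's formula and Gronwall's lemma, the solution at a fixed time depends continuously on $\ell$ in $H^2$. So the violation persists.

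On the dense $G_\delta$ set $\bigcap_n\mathcal O_n$ we have $\gamma(\ell)=2/(5-p)$. This proves (1).

For (2), suppose that $C\ge1$ and $\Psi$ exist, and apply Theorem \ref{main} with $p=5$ and $K=2C$. The times $t_n$ are bounded, while $\Psi(t_n)\ge CA_n\to\infty$. This is a contradiction.\qed

\end{document}
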